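\documentclass[12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,mathtools}
\usepackage[a4paper,margin=27mm]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Sph}{\mathbb S}
\newcommand{\ii}{\mathrm i}
\newcommand{\eps}{\varepsilon}
\newcommand{\kap}{\kappa}
\newcommand{\mf}{\mathsf F}
\newcommand{\sH}{\mathsf H}
\newcommand{\sD}{\mathsf D}
\newcommand{\sd}{\mathsf d}
\newcommand{\II}{\mathrm{II}}
\newcommand{\cC}{\mathcal C}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\cL}{\mathcal L}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cS}{\mathcal S}
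\newcommand{\cX}{\mathcal X}
\newcommand{\ff}{\mathfrak f}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\abs}[1]{\lvert #1\rvert}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\curl}{curl}
\allowdisplaybreaks

\title[Stable abelian Higgs fields]{Stable Abelian Yang--Mills--Higgs Fields:\\
Self-Dual Rigidity and Linked Vortices\\ on the Three-Sphere}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Jin proved that the vacuum is the only stable critical point of the self-dual
abelian Yang--Mills--Higgs energy on the round three-sphere. We extend this
theorem to a class of manifolds of every dimension $n\ge3$, defined by curvature
conditions. In the borderline case, which contains all Hermitian symmetric spaces
of compact type, we prove that stable fields with nonzero section are vortices.
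This answers a question of Cheng about $\mathbb{CP}^n$. We also show that Jin's
theorem is false without self-duality: at large coupling, the round three-sphere
carries stable fields with many linked vortex lines.
\end{abstract}
\maketitle

\section{Introduction}

Fix a closed connected Riemannian manifold $(M,g)$ and a Hermitian line bundle
$L\to M$. For $\eps,\lambda>0$, the abelian Yang--Mills--Higgs energy of a
unitary connection $D$, with curvature $F=\ii D^2$, and a section $u$ is
\begin{equation}\label{eq:energy}
 E(D,u)=\frac12\int_M\Bigl(\eps^2\abs F^2+\abs{Du}^2
 +\frac{\lambda}{4\eps^2}(1-\abs u^2)^2\Bigr).
\end{equation}
We call a critical point \emph{stable} if its second variation $Q$ is
nonnegative, and a \emph{vacuum} if its energy is zero. Jin \cite{Jin} proved
that, for $\lambda=1$, every stable critical point on the round $\Sph^3$ is a
vacuum. We show that the assumption on the metric can be weakened considerably,
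and that the assumption on $\lambda$ cannot be removed.

The value $\lambda=1$ is the self-dual coupling. On a K\"ahler manifold with
K\"ahler form $\Omega$, solutions of the vortex equations
\begin{equation}\label{eq:vortex}
 \bar\partial_Du=0,\qquad F^{0,2}=0,\qquad
 \eps^2\ip F\Omega=\tfrac12(1-\abs u^2)
\end{equation}
minimize the self-dual energy \cite{Bradlow}. As $\eps\to0$, self-dual critical
points of bounded energy concentrate on stationary varifolds of codimension two
\cite{PS}. One therefore expects analogues of the theorems of Lawson--Simons
\cite{LS} on stable currents in spheres and complex projective spaces.

Cheng \cite{Cheng20} proved that stable fields on $\Sph^n$, $n\ge4$, are vacua;
see \cite{HJW} for other structure groups. He then proved that stable fields
with $u\not\equiv0$ on $\Sph^2$ and on flat two-tori are vortices, and asked
whether the same holds on $\mathbb{CP}^n$ \cite[Introduction]{Cheng21}. Badran
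\cite{Badran} introduced variations built from the absolute value of the
curvature and classified the stable fields of quadratic energy growth in $\R^4$.
Badran--Guaraco--Halavati \cite{BGH} used these variations on three-manifolds to
study limits as $\eps\to0$, and Jin used them on $\Sph^3$.

We now state our results. Weak critical points are gauge equivalent to smooth
ones \cite[Appendix]{PS}, \cite[Appendix~A]{Jin}, so we consider smooth fields.
For an isometric immersion $M\to\R^m$ with second fundamental form $\II$, put
\[
 \sH(X,Y)=\sum_i\ip{\II(X,e_i)}{\II(Y,e_i)}.
\]
Write $K(z,z')$ for the complex sectional curvature. Nonnegative isotropic
curvature means that $K\ge0$ on totally isotropic planes; this is no condition
in dimension three. Let $\mu_1$ be the lowest eigenvalue of $Q$ on the gauge
quotient, defined in Section~\ref{sec:variation}.

\begin{theorem}\label{thm:rigid}
Let $\lambda=1$ and $\eps>0$. Suppose that $M$ has nonnegative isotropic
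curvature and an isometric immersion with $\Ric-\sH\ge cg$, where $c>0$. Then
every critical point with $(F,Du)\ne0$ has $\mu_1\le-c$, and every stable
critical point is a vacuum.
\end{theorem}

On $\Sph^n$ we have $c=n-2$, so $n=3$ recovers Jin's theorem and his bound
$\mu_1\le-1$. The theorem applies to every convex hypersurface whose principal
curvatures satisfy $0<k_1\le\dots\le k_n<k_1+\dots+k_{n-1}$. In particular it
applies to closed hypersurfaces of $\R^4$ with strictly $\frac12$-pinched
sectional curvature. The condition $\sH<\Ric$ is the instability condition for
harmonic maps studied by Howard--Wei \cite{HW}. By their results it also holds
on $\mathbb{HP}^n$, the Cayley plane, $SU(n)$ and $Sp(n)$.

Equality $\sH=\Ric$ occurs on Hermitian symmetric spaces of compact type. On
each of their irreducible factors, the first positive eigenvalue of the
Laplacian is twice the Einstein constant.

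\begin{theorem}\label{thm:symmetric}
Let $\lambda=1$ and $\eps>0$. Let $M$ be a compact simply connected symmetric
space such that, on each irreducible factor, the first positive eigenvalue of
the Laplacian is at most twice the Einstein constant. A critical point with
$u\not\equiv0$ is stable if and only if $M=M'\times M''$, with $M'$ Hermitian
symmetric or a point, and the pair is pulled back, up to gauge, from a solution
of~\eqref{eq:vortex} for a parallel complex structure on $M'$.

In particular, on $\mathbb{CP}^n$ the stable critical points with $u\not\equiv0$
are exactly the solutions of~\eqref{eq:vortex} for the complex structures $\pm J$.
\end{theorem}

Cheng's argument on $\Sph^n$, $n\ge4$, does not depend on the potential
\cite[Remark~1.7(1)]{Cheng20}, and neither does the rigidity theorem of
Jimbo--Sternberg for convex planar domains \cite{JS}. It is natural to expect
that Jin's theorem holds for all $\lambda$. It does not.

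\begin{theorem}\label{thm:linked}
For each $0<\eps\le1/20$ there is $\lambda_0$ such that, for every
$\lambda\ge\lambda_0$, the energy~\eqref{eq:energy} has a stable critical point
on the unit round $\Sph^3\subset\C^2$ which is not a vacuum. It satisfies
$u\not\equiv0$ and
\[
 u(e^{\ii t}z)=e^{\ii Nt}u(z),\qquad
 N=\bigl\lfloor\eps^{-2}\log(\sqrt\lambda/\eps)\bigr\rfloor,
\]
and it is close in $H^1$ to a field that vanishes simply on $N$ Hopf fibres.
\end{theorem}

A single great circle is unstable. For $N$ linked fibres, however, the magnetic
interaction outweighs the line tension. The mechanism is that the Hopf field
minimizes magnetic energy at fixed helicity \cite{Woltjer}. Related phenomena
are the stability of the Hopf map on small spheres in the Skyrme--Faddeev model
\cite{Ward} and the force-free vortex arrays of \cite{Kamien}. We construct the
solution by a finite-dimensional reduction, a standard method for vortices
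\cite{PR,DPMR}. The main work is to prove stability with respect to variations
that break the Hopf symmetry, as $N\to\infty$.

\begin{remark}
We do not determine the full set of $\lambda$ for which rigidity holds on
$\Sph^3$. We also do not treat symmetric spaces whose first eigenvalue exceeds
twice the Einstein constant.
\end{remark}

\noindent\textbf{Organization of the paper.}
Section~\ref{sec:variation} fixes the variation formulas.
Section~\ref{sec:trace} computes the Hessian trace on an immersed manifold, and
Section~\ref{sec:selfdual} derives Theorems~\ref{thm:rigid}
and~\ref{thm:symmetric}. Section~\ref{sec:filaments} proves the stability of
linked filaments, and Section~\ref{sec:large} transfers it to the field
equations.

\section{First and second variation}\label{sec:variation}

Put $\kap=\eps^2$, $\xi=\eps/\sqrt\lambda$ and $h=\frac12(1-\abs u^2)$. Inner
products are real, $\Delta=dd^*+d^*d$, and locally $D=d-\ii A$. The field
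equations are
\begin{equation}\label{eq:EL}
 \kap d^*F=\ip{Du}{\ii u},\qquad D^*Du=\xi^{-2}hu.
\end{equation}
At any pair, the second derivative of $E$ along $Z=(a,w)$ is
\begin{equation}\label{eq:Q}
 Q(Z)=\int\kap\abs{da}^2+\abs{Dw-\ii au}^2-2\ip{Du}{\ii aw}
 +\xi^{-2}\bigl(\ip uw^2-h\abs w^2\bigr).
\end{equation}
Let $G(Z)=\xi d^*a+\xi^{-1}\ip{\ii u}w$ and $\widehat Q=Q+\norm G_2^2$.
Integration by parts gives
\begin{equation}\label{eq:Qhat}
\begin{split}
 \widehat Q(Z)=\int{}&\kap\abs{da}^2+\xi^2\abs{d^*a}^2+\abs u^2\abs a^2+\abs{Dw}^2\\
 &+\frac{3\abs u^2-1}{2\xi^2}\abs w^2+4\ip{\ii D_au}w.
\end{split}
\end{equation}
At a critical point, the gauge directions $(d\chi,\ii u\chi)$ lie in the radical
of $Q$.

For the rest of this section let $\lambda=1$. Then $\ker G$ is the orthogonal
complement of the gauge directions for the norm
$\norm Z_\kap^2=\int\kap\abs a^2+\abs w^2$. We define $\mu_1$ as the infimum of
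$Q(Z)/\norm Z_\kap^2$ over nonzero $Z\in H^1\cap\ker G$. Projection onto
$\ker G$ preserves $Q$ and does not increase the norm \cite[Lemma~5.1]{Jin}.

We identify a two-form with its skew matrix in an orthonormal frame. We write
$\mf$ for the matrix of $F$, so that $\abs\mf^2=2\abs F^2$. Critical points
satisfy the following Bochner identities, where $\Omega$ is any two-form:
\begin{gather}
 (\kap\Delta+\abs u^2)h=\kap\abs{Du}^2,\qquad
 \ip{(\kap\Delta+\abs u^2)F}\Omega=-\ip{\ii\Omega Du}{Du},\label{eq:bochner}\\
 \int\abs{\nabla Du}^2+\frac{3\abs u^2-1}{2\kap}\abs{Du}^2
 =-\int\ip{(\Ric+2\ii\mf)Du}{Du}.\label{eq:bochner2}
\end{gather}
See \cite[Sections~2--3]{PS}, or the proof of \cite[Lemma~4.1]{Jin}, where
$\Ric=2g$.

\section{The Hessian trace on an immersed manifold}\label{sec:trace}

Let $\lambda=1$. Let $X_\alpha$ be the gradients of the coordinate functions of
an isometric immersion $M\to\R^m$, and let $S_\alpha=\nabla X_\alpha$ be the
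components of $\II$. Then
\begin{equation}\label{eq:frame}
 \sum X_\alpha\otimes X_\alpha=g^{-1},\qquad
 \sum X_\alpha\otimes S_\alpha=0,\qquad \sum S_\alpha^2=\sH.
\end{equation}
The Gauss equation gives $\sum(\tr S_\alpha)S_\alpha=\sH+\Ric$ and
\begin{equation}\label{eq:gauss}
 K(z,z')=\ip{\II(z,\bar z)}{\II(z',\bar z')}-\abs{\II(z,\bar z')}^2.
\end{equation}

Following Badran \cite{Badran}, and its Riemannian form in \cite{BGH,Jin}, set
\[
 B=\abs{\ii\mf},\qquad W_\alpha=(-BX_\alpha,\ii D_{X_\alpha}u).
\]
The tensor $B$ is Lipschitz and $\abs{\nabla B}\le\abs{\nabla\mf}$ almost
everywhere \cite[Section~3.1]{Badran}. Put $B_\pm=\frac12(B\pm\ii\mf)\ge0$. Then
$B_-=\overline{B_+}$ and $B_+=\sum_kb_kz_kz_k^*$, where the $z_k$ are
orthonormal eigenvectors of $\ii\mf$ with eigenvalues $b_k>0$. They span a
totally isotropic subspace, because the $\bar z_k$ have negative eigenvalues.
Isotropic curvature therefore appears in the trace, as it does for minimal
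two-spheres in \cite{MM}.

\begin{proposition}\label{prop:trace}
At a critical point,
\begin{align*}
 \sum_\alpha Q(W_\alpha)={}&-\int\Bigl[\kap\tr\bigl((\Ric-\sH)B^2\bigr)
   +\ip{(\Ric-\sH)Du}{Du}\Bigr]\\
 &-4\kap\int\sum_{k,l}b_kb_l\bigl(K(z_k,z_l)+\abs{\II(z_k,z_l)}^2\bigr)
   -8\int\ip{B_+Du}{Du}\\
 &-\kap\int\bigl(\abs{\nabla\mf}^2-\abs{\nabla B}^2\bigr)
   -\frac1\kap\norm{\kap\Div B-dh}_2^2.
\end{align*}
\end{proposition}

\begin{proof}
Insert $W_\alpha$ into~\eqref{eq:Qhat}, and use the Weitzenb\"ock formula for
one-forms and~\eqref{eq:frame}. This gives
\begin{align*}
 \sum\widehat Q(W_\alpha)=\int{}&\kap\abs{\nabla B}^2
 +\kap\tr\bigl((\sH+\Ric)B^2\bigr)+\abs u^2\abs\mf^2+\abs{\nabla Du}^2\\
 &+\frac{3\abs u^2-1}{2\kap}\abs{Du}^2+\ip{(\sH-4B)Du}{Du}.
\end{align*}
Also $\eps G(W_\alpha)=(\kap\Div B-dh)(X_\alpha)+\kap\tr(S_\alpha B)$, so
\[
 \sum G(W_\alpha)^2=\kap^{-1}\abs{\kap\Div B-dh}^2+\kap\sum\tr(S_\alpha B)^2.
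\]
Take $\Omega=F$ in~\eqref{eq:bochner}. The Weitzenb\"ock formula for two-forms
and the Gauss equation give
\begin{align*}
 \int\kap\abs{\nabla\mf}^2+\abs u^2\abs\mf^2
 ={}&-2\kap\int\Bigl[\tr(\Ric B^2)-\sum\tr(S_\alpha\mf S_\alpha\mf^T)\Bigr]\\
 &-2\int\ip{\ii\mf Du}{Du}.
\end{align*}
Combine these formulas with~\eqref{eq:bochner2}. We obtain the stated identity,
with the sum over $k,l$ replaced by
$\kap\int\sum[2\tr(S_\alpha\mf S_\alpha\mf^T)-\tr(S_\alpha B)^2]$.
Since $\ii\mf=B_+-B_-$, every real symmetric $S$ satisfies
\begin{align*}
 2\tr(S\mf S\mf^T)-\tr(SB)^2
 =4\sum_{k,l}b_kb_l\bigl(&\abs{S(z_k,\bar z_l)}^2-\abs{S(z_k,z_l)}^2\\
 &-S(z_k,\bar z_k)S(z_l,\bar z_l)\bigr).
\end{align*}
Sum over $S=S_\alpha$ and apply~\eqref{eq:gauss}.
\end{proof}

\section{Stable fields at the self-dual coupling}\label{sec:selfdual}

\begin{proof}[Proof of Theorem~\ref{thm:rigid}]
We have $\sum\norm{W_\alpha}_\kap^2=2\kap\norm F_2^2+\norm{Du}_2^2$.
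Proposition~\ref{prop:trace} therefore gives
$\sum Q(W_\alpha)\le-c\sum\norm{W_\alpha}_\kap^2$. If $(F,Du)\ne0$, projecting
the $W_\alpha$ onto $\ker G$ shows that $\mu_1\le-c$.

Hence a stable critical point has $F=Du=0$. Along a nonconstant closed geodesic
$\gamma$, the trace of the index form over the $X_\alpha$ is
$\int(\sH-\Ric)(\gamma',\gamma')<0$. So no closed geodesic minimizes in its free
homotopy class, and $M$ is simply connected. Thus $(L,D)$ is trivial, and
\eqref{eq:EL} gives $\abs u=1$ or $u=0$. If $u=0$, a nonzero parallel section
$w$ has $Q(0,w)<0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:symmetric}]
Vortices on $M'$ minimize the energy on their bundle \cite{Bradlow}. Applying
this on each slice $M'\times\{p\}$ shows that their pull-backs are minimizers,
and hence stable.

For the converse, immerse each irreducible factor isometrically by its first
eigenfunctions \cite{Takahashi}. On that factor $\sH+\Ric=\nu g$, where $\nu$ is
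the eigenvalue. So the product immersion has $\sH\le\Ric$. The curvature
operator of $M$ is nonnegative, so $K\ge0$ on all planes. At a stable critical
point, every term in Proposition~\ref{prop:trace} must vanish. In particular,
\[
 Q(W_\alpha)=0,\qquad\kap\Div B=dh,\qquad\abs{\nabla B}=\abs{\nabla\mf}.
\]

\smallskip\noindent\emph{The equation for $B$.}
This step follows \cite[Section~3.1]{Badran}. Since $Q\ge0$, each $W_\alpha$
lies in the radical of $Q$. Pair $W_\alpha$ with $(-\Psi X_\alpha,0)$, where
$\Psi$ is any symmetric tensor, and sum over $\alpha$. With $C=\sH+\Ric$, we
obtain the weak form of
\begin{equation}\label{eq:B}
 \kap\nabla^*\nabla B+\frac\kap2(CB+BC)+\abs u^2B
 =2\ip{D_\cdot u}{D_\cdot u}+\kap\sum\tr(S_\alpha B)S_\alpha.
\end{equation}
Hence $B$ is smooth. Since $\sum(\tr S_\alpha)S_\alpha=C$, the trace
of~\eqref{eq:B} is $(\kap\Delta+\abs u^2)\tr B=2\abs{Du}^2$. Compare this
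with~\eqref{eq:bochner}. As $u\not\equiv0$, we conclude that
\begin{equation}\label{eq:trB}
 h=\kap\tr B_+.
\end{equation}

\smallskip\noindent\emph{A parallel subbundle.}
Work on a ball where $B$ has constant rank. Let $v$ be a real section of
$\ker B$, and evaluate~\eqref{eq:B} on $(v,v)$. The left side is
$-2\kap\sum_i\ip{B\nabla_iv}{\nabla_iv}\le0$. By~\eqref{eq:gauss}, the right
side is
\[
 2\abs{D_vu}^2+2\kap\sum_kb_k\bigl(K(z_k,v)+\abs{\II(z_k,v)}^2\bigr)\ge0.
\]
So $\ker B$ is parallel. Let $\Pi$ be the orthogonal projection onto the range
of $B_+$, and put $C_i=\overline\Pi(\nabla_i\Pi)\Pi$. We have
$\overline\Pi(\nabla_iB_+)\Pi=C_iB_+$ and
$\Pi(\nabla_iB_-)\overline\Pi=-C_i^*B_-$. The other blocks do not contribute to
$\tr(\nabla_iB_+\nabla_iB_-)$. Therefore
\[
 0=\abs{\nabla\mf}^2-\abs{\nabla B}^2=-4\sum_i\tr(\nabla_iB_+\nabla_iB_-)
 =8\sum_i\abs{B_-^{1/2}C_iB_+^{1/2}}^2.
\]
Thus $C_i=0$, and $\Pi$ is parallel on the ball.

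\smallskip\noindent\emph{The vortex equations.}
Since $M$ is analytic and simply connected, $\Pi$ extends to a parallel
projection on $M$ with isotropic range. The two-form defined by
$\ii\Omega=\Pi-\overline\Pi$ is the K\"ahler form of a de~Rham factor $M'$,
which may be a point. Everywhere,
\[
 \ip F\Omega=\tr\bigl(B_+(\Pi-\overline\Pi)\bigr)\le\tr B_+,
\]
with equality exactly where $\Pi B_+=B_+$. By~\eqref{eq:trB}, the function
$p=h-\kap\ip F\Omega$ is nonnegative and vanishes on the ball.
By~\eqref{eq:bochner},
\[
 (\kap\Delta+\abs u^2)p=\kap\ip{(1+\ii\Omega)Du}{Du}\ge0.
\]
The strong maximum principle gives $p\equiv0$. It follows that $\Pi B_+=B_+$ and
$(1+\ii\Omega)Du=0$ on $M$. Hence $F$ and $Du$ vanish in the directions of the
complementary factor $M''$, and \eqref{eq:vortex} holds along $M'$. Since $M''$
is simply connected, the pair is a pull-back up to gauge.
\end{proof}

\section{Linked filaments on $\Sph^3$}\label{sec:filaments}

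From now on $M=\Sph^3$, the number $\kap\le1/400$ is fixed, and
$\lambda\to\infty$. Put
\[
 T=\log(1/\xi),\qquad N=\lfloor T/\kap\rfloor,\qquad\beta=T/(4N)\to\kap/4.
\]
Constants may depend on $\kap$. Note that $N^C\xi^c\to0$ for all $C,c>0$.

\subsection{The Filament Energy}

We identify vector fields with one-forms. Let $R(z)=\ii z$ be the Hopf field,
and orient $\Sph^3$ so that $\curl R=2R$. On horizontal fields, that is, fields
orthogonal to $R$, set
\[
 Js=R\times s=\nabla_sR,\qquad P=JL_R.
\]
The operator $P$ is symmetric. The horizontal part of $\curl s$ is $Ps$, and
$J\nabla_Rs=(P-1)s$. A field has \emph{frequency} $\ell$ if $L_R^2=-\ell^2$ on
it. For $\ell\ge1$, a horizontal field of frequency $\ell$ splits as $s^++s^-$
with $Ps^\pm=\pm\ell s^\pm$.

The eigenvalues of $\curl$ on coclosed fields are $\pm2,\pm3,\dots$. The
eigenspace for $2$ is spanned by pointwise orthonormal Killing fields
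$R,e_1,e_2$, and $e_1,e_2$ have frequency $2$. The Hopf base $\Sigma$ is a round
sphere of area $\pi$; we write $\sd$ for its distance. Define
\[
 Y=(1+\kap\Delta)^{-1},\qquad\cG=(1+\kap\curl^2)^{-1}=Y+\kap\,dYd^*.
\]
At distance $r$, the kernel of $Y$ is $(4\pi\kap r)^{-1}$, times parallel
transport in the case of one-forms, up to a remainder whose derivatives of
order $k\ge0$ are $O(r^{-k})$.

Regard oriented closed curves as vector measures, and put
$I(\gamma,\gamma')=4\pi^2\kap\ip\gamma{Y\gamma'}$. For distinct points
$x=(x_1,\dots,x_N)$ of $\Sigma$, with fibres $\gamma_i$ and distances
$\sd_{ik}$, put
\[
 W(x)=\sum_{i<k}I(\gamma_i,\gamma_k),\qquad
 b_k=2\pi Y\gamma_k,\qquad j_k=\kap\curl b_k.
\]
Then $I(\gamma_i,\gamma_k)=4\pi^2\abs{\log\sd_{ik}}+O(1)$ and
$\abs{b_k}\le C(1+\abs{\log\sd(\cdot,x_k)})$. Away from $\gamma_k$ we have
$\curl j_k=-b_k$. Since $d(j_k\cdot R)=-\iota_Rdj_k$, the function $j_k\cdot R$
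is bounded.

For normal fields $s=(s_i)$ along the $\gamma_i$, let
$\gamma_i^\tau=\exp(\tau s_i)$ and
$\ip s{s'}_N=\frac\pi N\sum_i\int_{\gamma_i}\ip{s_i}{s_i'}$. The \emph{filament
Hessian} is
\[
 \cQ(s)=\frac1{4N^2}\frac{d^2}{d\tau^2}\Big|_{\tau=0}
 \Bigl[\sum_{i<k}I(\gamma_i^\tau,\gamma_k^\tau)
 +\pi T\sum_i\operatorname{Length}(\gamma_i^\tau)\Bigr].
\]

To compute it, write $j=\sum_{k\ne i}j_k$ and $b=\sum_{k\ne i}b_k$ near
$\gamma_i$. The first variation of the measure $\gamma_i$ is $\curl(s_i\times R)$,
and $\kap\curl^2Y=1-\cG$. This gives the terms in which two curves move. Moving
$\gamma_i$ alone contributes
\[
 2\pi\int_{\gamma_i}\bigl[\nabla_sj\cdot(s\times R)+j\cdot(s\times\nabla_Rs)\bigr]
 +\pi T\int_{\gamma_i}\bigl(\abs{\nabla_Rs}^2-\abs s^2\bigr).
\]
Hence
\begin{equation}\label{eq:filament}
\begin{split}
 \cQ(s)={}&-\frac{\pi^2}{N^2}\sum_{i\ne k}\int_{\gamma_i}\int_{\gamma_k}
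 \ip{Js(p)}{\cG(p,p')Js(p')}\\
 &+\ip{\sD_is}s_N-\ip{\alpha_iPs}s_N+\beta\ip{P(P-2)s}s_N.
\end{split}
\end{equation}
Here $\alpha_i$ and the symmetric endomorphism $\sD_i$ are Hopf invariant along
$\gamma_i$, and are given by
\[
 \alpha_i=\frac{j\cdot R}{2N},\qquad
 \ip{\sD_is}s=\alpha_i\abs s^2-\frac{\ip{\nabla_sj}{Js}}{2N},\qquad
 \tr\sD_i=2\alpha_i+\frac{b\cdot R}{2N}.
\]

We next isolate the singular part of the double sum. Up to $O(r^{-2})$, the
kernel of $-\cG$ is the Hessian of $1/(4\pi r)$. Its integral along a line at
distance $\sd$ is the Hessian of $-\frac1{2\pi}\log\sd$. For $p\in\gamma_i$, let
$p_k$ be the nearest point of $\gamma_k$, and let $n,n'$ be the unit tangents at
the ends of the segment from $p$ to $p_k$. Define
\[
 (\cS's)(p)=\frac\pi N\sum_{k\ne i}\frac{\zeta(\sd_{ik})}{2\pi\sd_{ik}^2}
 \bigl(\ip{s(p_k)}{Jn'}Jn-\ip{s(p_k)}{n'}n\bigr),
\]
where $\zeta$ is a smooth cutoff equal to $1$ on $[0,\frac12]$ and to $0$ on
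$[1,\infty)$.

The fields of frequency $\ell$ along the fibres form a vector bundle over
$\Sigma$. Call an operator on these fields \emph{weakly singular} if it has the
form $(\cC s)_i=N^{-1}\sum_{k\ne i}c(x_i,x_k)s_k$, where $c$ is independent of
$N$, continuous off the diagonal, and $\abs c\le C(1+\ell)/\sd$. At arclength
$t$ from $p_k$, such a field differs from the parallel transport of $s(p_k)$ by
at most $C(1+\ell)\abs t\sup\abs{s_k}$. It follows that the double sum
in~\eqref{eq:filament}, with its coefficient, equals
\begin{equation}\label{eq:split}
 \ip{\cS's}s_N+\ip{\cC s}s_N,\qquad\cC\text{ weakly singular}.
\end{equation}

\subsection{Almost Minimizing Configurations}

Let $\cX=\{x:\sd_{ik}\ge1/N\text{ for }i\ne k\}$. Call $x$ \emph{admissible} if
it minimizes $W$, or if $x\in\cX$ and $W(x)\le\inf W+\xi^{1/4}$.

\begin{lemma}\label{lem:points}
For admissible configurations, as $\lambda\to\infty$:
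\begin{enumerate}
\item $\cQ(s)\ge-o(1)\norm s_N^2$ for $s$ of frequency $0$;
\item $\sd_{ik}\ge cN^{-1/2}$, and the points $x_i$ become equidistributed;
\item $\alpha_i\to\alpha:=2\kap/(1+4\kap)$ and $\tr\sD_i\to1$, uniformly in $i$.
\end{enumerate}
\end{lemma}

\begin{proof}
In frequency $0$, the form $4N^2\cQ$ is the Hessian of $W$. So (1) is clear at a
minimizer. Near $\cX$, the third derivatives of $W$ are $O(N^C)$. A second
difference with step $\xi^{1/12}$ then proves (1) in the other case.

Comparing $x_i$ with a uniformly distributed position gives
$\sum_{k\ne i}\abs{\log\sd_{ik}}\le CN$. Hence $\tr\sD_i\le C$. The $\sD_i$ are
the diagonal blocks of $\cQ$ in frequency $0$, so by (1) all its $2\times2$
blocks are bounded. By~\eqref{eq:split}, the $(i,k)$ block has norm at least
$N^{-1}(\frac12\sd_{ik}^{-2}-C\sd_{ik}^{-1})$ when $\sd_{ik}\le\frac12$. This
proves the separation.

Averaging over all configurations and using lower semicontinuity, we see that
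any limit of the empirical measures has $I$-energy at most that of the uniform
measure. Since $Y$ is positive definite and the uniform measure has constant
potential, the limit is uniform.

Separation gives
\begin{equation}\label{eq:schur}
 N^{-1}\sum_{k:\,0<\sd_{ik}<r}\sd_{ik}^{-1}\le Cr.
\end{equation}
Thus $b\cdot R/N$ and $j\cdot R/N$ converge uniformly to their values for the
uniform distribution. Since $YR=R/(1+4\kap)$, these are $2/(1+4\kap)$ and
$4\kap/(1+4\kap)$. This proves (3).
\end{proof}

Write $s_N\rightharpoonup s$ if $\norm{s_N}_N$ is bounded and
$\ip{s_N}X_N\to\ip sX_{L^2}$ for all continuous $X$. By~\eqref{eq:schur} and the
Schur test, a weakly singular $\cC$ has norm at most $C(1+\ell)$, and its part
with $\sd_{ik}<r$ has norm at most $C(1+\ell)r$. The rest has a continuous
kernel. Hence, for fixed $\ell$, $s_N\rightharpoonup0$ implies
$\ip{\cC s_N}{s_N}_N\to0$.

\subsection{Stability of the Filaments}

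\begin{proposition}\label{prop:filaments}
Let $\lambda$ be large and $x$ admissible. If $s$ has frequency $\ell\ge1$ and
$\ip s{e_1}_N=\ip s{e_2}_N=0$, then $\cQ(s)\ge\frac\kap9\ell^2\norm s_N^2$.
\end{proposition}

\begin{proof}
Let $\cS$ be the sum of $\cS'$ and the trace-free part of $\sD_i$. It is
symmetric, anticommutes with $J$, and commutes with the Hopf flow. By
\eqref{eq:filament}, \eqref{eq:split} and Lemma~\ref{lem:points},
\begin{equation}\label{eq:normal}
\begin{split}
 \cQ(s)={}&\tfrac12\norm s_N^2+\ip{(\cS+\cC)s}s_N-(\alpha+2\beta)\ip{Ps}s_N\\
 &+\beta\ell^2\norm s_N^2+o(1)(1+\ell)\norm s_N^2.
\end{split}
\end{equation}

\smallskip\noindent\emph{Step 1: comparison with frequency $0$.}
Apply Lemma~\ref{lem:points}(1) to $s$ and to $Js$. This shows that $\cS$ is
bounded in frequency $0$. After polarization, it also shows that
\begin{equation}\label{eq:sumrule}
 \abs{\ip{\cS s}{s'}_N}\le\tfrac12\norm s_N\norm{s'}_N+o(1)
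 \quad\text{if $s,s'\rightharpoonup0$ in frequency }0.
\end{equation}
Let $\phi_m=\binom\ell m^{1/2}z_1^mz_2^{\ell-m}$ for $0\le m\le\ell$, and let
complex numbers act on horizontal fields through $J$. If $s$ has frequency
$\ell$, then $\phi_ms^+$ and $\bar\phi_ms^-$ have frequency $0$. Moreover,
\[
 \sum_m\abs{\phi_m}^2=1,\qquad
 \sum_m\phi_m(p)\overline{\phi_m(p_k)}=\cos^\ell\sd_{ik}=1+O(\ell\sd_{ik}^2).
\]
Since $\cS$ anticommutes with $P$, it follows that
\begin{equation}\label{eq:twist}
 \ip{\cS s}s_N=2\ip{\cS s^+}{s^-}_N
 =2\sum_m\ip{\cS(\phi_ms^+)}{\bar\phi_ms^-}_N+\ip{\cC's}s_N,
\end{equation}
with $\cC'$ weakly singular. Therefore
$\cQ(s)\ge(\beta\ell^2-C\ell)\norm s_N^2$. This proves the proposition for all
$\ell$ above a fixed bound, so we may now fix $\ell$.

\smallskip\noindent\emph{Step 2: weakly null fields.}
Suppose $s\rightharpoonup0$, and put $y_\pm=\norm{s^+}_N\pm\norm{s^-}_N$. By
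\eqref{eq:normal}--\eqref{eq:twist} and Cauchy--Schwarz,
\[
 \cQ(s)\ge\tfrac12y_-^2-(\alpha+2\beta)\ell y_-y_+
 +\beta\ell^2\norm s_N^2-o(1).
\]
We have $y_+^2\le2\norm s_N^2$ and $\alpha+2\beta\le5\kap/2+o(1)$. Completing the
square in $y_-$ gives
\begin{equation}\label{eq:null}
 \cQ(s)\ge\Bigl(\frac\kap4-\frac{25\kap^2}4\Bigr)\ell^2\norm s_N^2-o(1)
 \ge\frac\kap8\ell^2\norm s_N^2-o(1).
\end{equation}

\smallskip\noindent\emph{Step 3: smooth fields.}
Let $X$ be a fixed smooth horizontal field on $\Sph^3$, and displace all fibres
by $\exp(\tau X)$. The gradient of $I(\gamma_i,\gamma_k)$ at $p\in\gamma_i$ is
the integral over $p'\in\gamma_k$ of an isometry-equivariant kernel. This kernel
is $O(r^{-2})$ and its first derivatives are $O(r^{-3})$.

Its covariant $\tau$-derivative is continuous for $p\ne p'$ and is $O(r^{-2})$.
To see this, write $X$ as a Killing field plus a field that vanishes at $p$. The
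Killing field only rotates the kernel, and the other field is $O(r)$ at $p'$.
By~\eqref{eq:schur} and equidistribution, the sums over $k$ converge uniformly
to integrals over $\Sph^3$. Thus
\begin{equation}\label{eq:smooth}
 \cQ(X,s)=\ip{\mathcal AX}s_N+o(1)\norm s_N,
\end{equation}
where $\mathcal AX$ is continuous and $\cQ_\infty(X)=\ip{\mathcal AX}X_{L^2}$ is
the Hessian for the uniform distribution of fibres.

For that distribution, the normalized interaction energy is
$\frac\kap2\ip{\omega_\tau}{Y\omega_\tau}$, where $\omega_\tau$ is the transport
of $\omega_0=R$. Its first variation vanishes, so we may use the flow of $X$.
Put $\sigma=X\times R$. Then $\dot\omega=\curl\sigma$,
$\ddot\omega=\curl(X\times\curl\sigma)$ and $\kap\curl YR=\alpha R$. Hence
\[
 \cQ_\infty(X)=\ip\sigma{(1-\cG)\sigma}
 -\Bigl(\alpha+\frac\kap2\Bigr)\ip{P\sigma}\sigma+\frac\kap4\norm{P\sigma}^2,
\]
where all norms are in $L^2(\Sph^3)$. This form is $L^2$-continuous in each
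fixed frequency.

\smallskip\noindent\emph{Step 4: positivity of the limit.}
Let $X$ have frequency $\ell\ge1$ and be orthogonal to $e_1,e_2$. Put
$a=\cG\sigma$, $v=\sigma-a$ and $c=\curl a$. Then
\[
 \ip\sigma{(1-\cG)\sigma}=\kap\norm c^2+\norm v^2,\qquad
 \ip ac\le\tfrac13\norm c^2,\qquad\norm v\le\norm\sigma.
\]
The second relation holds because $a$ is orthogonal to $R,e_1,e_2$. Since
$a\cdot R=-v\cdot R$, the horizontal part $a^H$ satisfies
\[
 \ip{Pa^H}{a^H}=\ip ac-2\ip{a\cdot R}{c\cdot R}+2\norm{a\cdot R}^2
 \le\tfrac13\norm c^2+2\norm v\norm c+2\norm v^2.
\]
Now $\sigma=a^H+v^H$, and both $\norm v$ and $\norm{Pv^H}$ are at most
$\norm{P\sigma}=\ell\norm\sigma$. So
\[
 \ip{P\sigma}\sigma\le\tfrac13\norm c^2+2\norm v\norm c+5\norm v\norm{P\sigma}.
\]
Using $\alpha+\kap/2\le5\kap/2$ and $\kap^{-1}\ge400$, we obtain
\begin{equation}\label{eq:limit}
\begin{split}
 \kap^{-1}\cQ_\infty(X)
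 &\ge\tfrac16\norm c^2+400\norm v^2+\tfrac14\norm{P\sigma}^2
 -5\norm v\norm c-\tfrac{25}2\norm v\norm{P\sigma}\\
 &\ge\tfrac18\norm{P\sigma}^2=\tfrac18\ell^2\norm X^2.
\end{split}
\end{equation}

\smallskip\noindent\emph{Step 5: conclusion.}
Suppose the claim fails along a sequence with $\norm{s_N}_N=1$. After passing to
a subsequence, $s_N\rightharpoonup s$, where $s\in L^2$ has frequency $\ell$ and
is orthogonal to $e_1,e_2$. Choose smooth fields $X_N\to s$ in $L^2$, of
frequency $\ell$. By~\eqref{eq:smooth} and a diagonal argument, we may let them
converge so slowly that $s_N-X_N\rightharpoonup0$ and
\[
 \cQ(s_N)=\cQ_\infty(s)+\cQ(s_N-X_N)+o(1),\qquad
 1=\norm s^2+\norm{s_N-X_N}_N^2+o(1).
\]
Then \eqref{eq:null} and~\eqref{eq:limit} give
$\liminf\cQ(s_N)\ge\kap\ell^2/8$, a contradiction.
\end{proof}

\section{Stable fields on $\Sph^3$ at large coupling}\label{sec:large}

A pair $(A,u)$ is \emph{equivariant} if $L_RA=0$ and $Ru=\ii Nu$. On variations
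we put $L_R(a,w)=(L_Ra,Rw-\ii Nw)$, and define frequency as before. Variations
of frequency $0$ are called \emph{invariant}.

\subsection{Approximate Solutions}

Let $u_*=f(\abs y)e^{\ii\vartheta}$ be the degree-one solution of
$\Delta u_*=\frac12(1-\abs{u_*}^2)u_*$ in $\R^2$. The profile $f$ is increasing,
and $1-f$ is $O(r^{-2})$, with the corresponding bounds on derivatives
\cite[Chapter~3]{PR}. Choose $\rho(r)$ equal to $f(r/\xi)$ for $r\le\sqrt\xi$
and to $1$ for $r\ge2\sqrt\xi$, interpolating with a smooth cutoff.

Let $x\in\cX$. For each $i$, choose unitary coordinates in which points of
$\Sph^3$ are $(\sqrt{1-\abs y^2}\,e^{\ii t},y)$ and $\gamma_i=\{y=0\}$. Write
$y=r_ie^{\ii\vartheta_i}$ and $r=\min r_i$. The choice of coordinates affects
the following pair only by a constant phase:
\[
 \Theta_i=\rho(r_i)^2d\vartheta_i,\qquad A_i=Y\Theta_i,\qquad
 U_x=(A_x,u_x)=\Bigl(\sum A_i,\ \prod\rho(r_i)e^{\ii\vartheta_i}\Bigr).
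\]
This pair is smooth and equivariant. The form $\Theta_i$ is coclosed and
$\abs{\Theta_i}\le C/(\xi+r_i)$. So $\abs{A_i}+\norm{\nabla A_i}_2\le C$ and
$\abs{\nabla A_i}\le CT$. Put
\[
 \hat\jmath=\sum(\Theta_i-A_i)=\kap d^*dA_x.
\]
On $\{r_i\le1/(4N)\}$ we have, up to a unitary factor,
\begin{equation}\label{eq:local}
 Du_x=(d+\ii v)(\rho e^{\ii\vartheta_i}),\qquad
 \hat\jmath=\rho^2d\vartheta_i+v,
\end{equation}
where $v=\sum_{k\ne i}d\vartheta_k-A_x$ is coclosed and
$\abs v+\abs{\nabla v}\le N^C$. For $r\ge2\sqrt\xi$ we have $\abs{u_x}=1$ and
$Du_x=\ii\hat\jmath u_x$.

We compare $E$ with the London energy
\[
 \cL(\Theta,A)=\frac12\int\kap\abs{dA}^2+\abs{\Theta-A}^2.
\]
Its minimum over $A$ is attained at $\cG\Theta$ and equals
$\frac\kap2\ip\omega{Y\omega}$, where $\omega=\curl\Theta$. The difference
$E(U_x)-\cL(\sum\Theta_i,A_x)$ is half the integral, over $\{r\le2\sqrt\xi\}$,
of the potential term plus the trace of
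\begin{equation}\label{eq:core}
 d\rho\otimes d\rho+\rho^2(1-\rho^2)d\vartheta_i\otimes d\vartheta_i
 -(1-\rho^2)v\otimes v.
\end{equation}
The integrals of these terms over each slice $t=\text{const}$ are bounded. Also,
$\omega_i=\curl\Theta_i$ is a superposition of circles $y=\text{const}$ with
$\abs y\le2\sqrt\xi$, of total weight $2\pi$ and bounded total variation.

A subscript $x$ on $Q$, $\widehat Q$ or $G$ indicates the background $U_x$. We
use the norm
\[
 \norm Z_x^2=\int\abs{da}^2+\xi^2\abs{\nabla a}^2+\abs a^2
 +\abs{D_{A_x}w}^2+\xi^{-2}\abs w^2.
\]

\begin{lemma}\label{lem:approx}
The following hold uniformly for $x\in\cX$ and large $\lambda$.
\begin{enumerate}
\item $E(U_x)=e_\lambda+W(x)+O(\xi^{1/3})$, where $e_\lambda=O(N^2)$ does not
depend on $x$.
\item $\abs{\delta E(U_x)Z}\le\xi^{1/3}\norm Z_x$.
\item Let $Z_0$ be invariant, with $\norm{Z_0}_x\le1$. For every $Z$, each term
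in the integrand of $Q_{U_x+Z_0}(Z)$ has $L^1$ norm at most $C\norm Z_x^2$, and
\[
 \abs{Q_{U_x+Z_0}(Z)-Q_x(Z)}\le C\norm{Z_0}_x\norm Z_x^2.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
The self-energies of the $\omega_i$ are $O(T)$ and do not depend on $x$. Their
interactions equal $I(\gamma_i,\gamma_k)+O(N^C\sqrt\xi)$. The core terms depend
on $x$ only through the last term of~\eqref{eq:core}. This proves (1).

By~\eqref{eq:local}, the error in the first equation of~\eqref{eq:EL} is
$(1-\rho^2)v$, with $L^2$ norm $O(N^C\xi)$. The error in the second equation is
bounded by $N^C(\xi+r)^{-1}+Cr^{-2}\mathbf 1_{r\ge\sqrt\xi}$, with $L^2$ norm
$O(N^C\xi^{-1/2})$. Since $\norm w_2\le\xi\norm Z_x$, (2) follows.

For (3), let $\abs\cdot_q$ denote the $L^q(\Sigma)$ norm of the $L^2$ norm along
the fibres. The two-dimensional Gagliardo--Nirenberg inequality gives
\[
 \xi^{-1}\abs w_2+\xi^{-1/2}\abs w_4+\abs a_2+\xi^{1/2}\abs a_4+\abs{Dw}_2
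 \le C\norm Z_x.
\]
Terms without $Z_0$ are controlled by $\abs{Du_x}\le C/\xi$. The other terms
have the types $a^2w$, $aw\,Dw$, $\xi^{-2}w^3$, $a^2w^2$ and $\xi^{-2}w^4$. In
each of them two factors come from $Z$, and the rest have constant modulus on
the fibres. H\"older's inequality on $\Sigma$ proves (3).
\end{proof}

Fix a smooth radial function $\psi\ge0$, supported in the unit disc and
normalized by $\int\ip{u_*}{\partial_su_*}\psi\,y\,dy=s$ for $s\in\R^2$. Define
normal fields along the $\gamma_i$ by
\[
 m_i(u,w)(t)=\xi^{-2}\int\ip uw(t,y)\,\psi(y/\xi)\,y\,dy.
\]
Note that $m_i(u_x,u_x)=0$.

\begin{lemma}\label{lem:coercive}
For $x\in\cX$, large $\lambda$, and every variation $Z=(a,w)$,
\[
 \widehat Q_x(Z)+C\xi^{-2}\sum_i\norm{m_i(u_x,w)}_{L^2(\gamma_i)}^2
 \ge c\norm Z_x^2.
\]
\end{lemma}

\begin{proof}
Let $k$ be the constant in Lemma~\ref{lem:planar}. By the Weitzenb\"ock formula,
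$\widehat Q_x\ge\frac\kap2\norm{da}_2^2+Q'$. Here $Q'$ is~\eqref{eq:Qhat} with
its first two terms replaced by $\xi^2(k\abs{da}^2+\abs{\nabla a}^2)$. The terms
of order zero are bounded by $Cn(Z)$, where
$n(Z)=\norm a_2^2+\xi^{-2}\norm w_2^2$. It therefore suffices to prove the
inequality with $Q'$ on the left and $n(Z)$ on the right.

Take a quadratic partition of unity whose transitions lie in the regions
$b\xi\le r_i\le2b\xi$. The localization error is at most $Cb^{-2}n(Z)$. On the
outer piece, $1-\abs{u_x}^2+\xi\abs{Du_x}\le C/b+o(1)$, so $Q'\ge cn$ for large
$b$.

On an inner piece, discard the $t$-derivatives and rescale $y$ by $\xi$, with
$a$ rescaled as a one-form. By~\eqref{eq:local}, the form on each slice is, up
to errors that are $o(1)$ in $H^1$, the form $q_k$ of Lemma~\ref{lem:planar}
plus $\int\abs{\nabla a_t}^2+\abs{u_*}^2a_t^2$. Here $a_t$ is the
$dt$-component. The last integral is coercive on $H^1(\R^2)$, and
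Lemma~\ref{lem:planar} controls $q_k$. The resulting constant does not depend on
$b$, so a large fixed $b$ absorbs the localization error.
\end{proof}

\subsection{The Equivariant Solution}

\begin{proposition}\label{prop:existence}
For large $\lambda$ there are an admissible $x$ and a smooth equivariant
critical point $U=(A,u)$ with $\norm{U-U_x}_x\le C\xi^{1/3}$. Its second
variation is nonnegative on invariant variations.
\end{proposition}

\begin{proof}
Minimize
\[
 \widehat E(x,U)=E(U)+\tfrac12\norm{G_x(U-U_x)}_2^2
\]
over $x\in\cX$, the constant phase of $u_x$, and equivariant $U$ satisfying
$\norm{U-U_x}_x\le\xi^{1/4}$ and $m_i(u,u)=0$ for all $i$. A minimizer exists by
the direct method.

For a competitor put $Z=U-U_x=(a,w)$. The constraint gives
$2m_i(u_x,w)=-m_i(w,w)$, so $\xi^{-2}\sum\norm{m_i(u_x,w)}^2\le C\norm Z_x^4$.
Lemmas~\ref{lem:approx} and~\ref{lem:coercive} then yield
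\[
 \widehat E(x,U)\ge E(U_x)-\xi^{1/3}\norm Z_x+c\norm Z_x^2.
\]
By Lemma~\ref{lem:points}, the minimizers of $W$ lie in $\cX$. Comparison with
the competitors $(x',U_{x'})$ shows that a minimizer of $\widehat E$ has
$\norm Z_x\le C\xi^{1/3}$ and $W(x)\le\inf W+\xi^{1/4}$. Thus $x$ is admissible,
and by Lemma~\ref{lem:points} it is an interior point of $\cX$.

It remains to remove the constraint and the penalty. The operator
\begin{equation}\label{eq:gauge}
 \chi\longmapsto G_x(d\chi,\ii u\chi)=\xi\Delta\chi+\xi^{-1}\ip{u_x}u\chi
\end{equation}
is invertible from $H^2$ to $L^2$. Indeed, the Poincar\'e inequality on the
cores shows that $\norm{d\chi}_2^2+\xi^{-2}\norm{u_x\chi}_2^2$ controls
$\xi^{-2}\norm\chi_2^2$. The inequalities in the proof of
Lemma~\ref{lem:approx}(3) show that replacing $\abs{u_x}^2$ by $\ip{u_x}u$
changes this form by a factor $1+O(\xi^{1/3})$. Both $E$ and the constraint are
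gauge invariant, so minimality under invariant gauge transformations gives
$G_x(Z)=0$.

The derivative of $m_i(u,u)$ with respect to $x_i$ is
$2\,\mathrm{Id}+o(1)$. This holds for $u_x$ by the normalization of $\psi$, and
$\xi^{-2}\int_{r_i\le\xi}\bigl|\abs u^2-\abs{u_x}^2\bigr|\,dy=o(1)$. Let $U'$ be
equivariant and close to $U$ in $H^1$. The implicit function theorem gives a
nearby $x'$ for which $U'$ satisfies the constraint. It then gives a small gauge
transformation after which $G_{x'}(U'-U_{x'})=0$. Hence
$E(U')=\widehat E(x',U')\ge E(U)$.

So $U$ is a local minimizer among equivariant pairs. Averaging test variations
over the Hopf flow shows that it is a critical point. Equations~\eqref{eq:EL}
together with $G_x(Z)=0$ form an elliptic system, so $U$ is smooth.
\end{proof}

\subsection{Stability in All Frequencies}

\begin{proof}[Proof of Theorem~\ref{thm:linked}]
Take $U$ from Proposition~\ref{prop:existence}. Its section is nonzero, being
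close to $u_x$. It has zeros, because $Ru=\ii Nu$ and $\Sph^3$ is simply
connected. So $U$ is not a vacuum. Different frequencies are orthogonal for
$Q=Q_U$. It remains to prove $Q(Z)\ge0$ for smooth $Z=(a,w)$ of frequency
$\ell\ge1$.

\smallskip\noindent\emph{Step 1: frequencies $\ell>N^2$.}
We have $E(U)\le CN^2$, and $\abs u\le1$ by the maximum principle. So
\eqref{eq:EL} gives $\norm F_{H^1}\le CN$. Also $d(A(R))=-\iota_RF$ and
$\int A(R)=\frac12\int\ip{*F}R$. Since $H^1\subset L^6$, the function
$q=N-A(R)$ satisfies $\abs q\le CN$.

After adding a gauge direction, we may assume that $a(R)=0$. Then
\[
 Q(Z)=Q^H(Z)+\ell^2\norm Z_\kap^2+2\int q\ip{Rw-\ii Nw}{\ii w},
\]
where $Q^H$ contains only horizontal derivatives. On invariant variations with
$a(R)=0$ we have $Q^H=Q\ge0$. Put $Z^*=\ell^{-1}L_RZ$, which is a translate of
$Z$ under the Hopf flow. With $\phi_m$ as in Section~\ref{sec:filaments}, the
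variations
\[
 (\operatorname{Re}\phi_m)Z-(\operatorname{Im}\phi_m)Z^*,\qquad
 (\operatorname{Im}\phi_m)Z+(\operatorname{Re}\phi_m)Z^*
\]
are invariant. The horizontal differentials of the $\phi_m$ satisfy
$\sum\bar\phi_md^H\phi_m=0$ and $\sum\abs{d^H\phi_m}^2=2\ell$. Summing $Q^H$
over these variations gives $Q^H(Z)\ge-2\ell\norm Z_\kap^2$. Thus
$Q(Z)\ge(\ell^2-CN\ell)\norm Z_\kap^2\ge0$.

\smallskip\noindent\emph{Step 2: separating the displacement.}
Now let $1\le\ell\le N^2$. For normal fields $s=(s_i)$ of frequency $\ell$,
write $\norm s^2=\sum\int_{\gamma_i}\abs{s_i}^2$. Let $X$ equal
$s_i(t)\cdot\partial_y$ near $\gamma_i$, cut off radially inside
$r_i\le1/(4N)$. Each fixed $C^k$ norm of $X$ is at most $N^C\norm s$. Let
$\Phi_\tau$ be the flow of $X$, and put $g_\tau=\Phi_\tau^*g$. Near $\gamma_i$
the volume form of $g_\tau$ is $dt\,dy$, and
\begin{equation}\label{eq:metric}
 g_\tau^{-1}=\frac{(\partial_t-\tau s_i'\cdot\partial_y)^2}{1-\abs{y+\tau s_i}^2}
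 +\partial_y\cdot\partial_y-\bigl((y+\tau s_i)\cdot\partial_y\bigr)^2.
\end{equation}

Since $\norm{U-U_x}_x\to0$, we have $m_i(u,Xu)=(\mathrm{Id}+o(1))s_i$ pointwise.
So there is a unique $s$ with $m_i(u,w+Xu)=0$ for all $i$. For a Killing field
$V$ in the span of $e_1,e_2$, we likewise have
$m_i(u,Vu)=V|_{\gamma_i}+o(\abs V)$. The variation $L_VU$ has frequency $2$ and
lies in the radical of $Q$. Adding such a variation to $Z$ when $\ell=2$, we may
assume that $\ip s{e_1}_N=\ip s{e_2}_N=0$.

By~\eqref{eq:gauge}, we can add a gauge direction to $Z+L_XU$ to obtain
$Z'=(a',w')$ with $G_x(Z')=0$ and $m_i(u,w')=0$. The last condition implies
\begin{equation}\label{eq:moment}
 \xi^{-2}\sum\norm{m_i(u_x,w')}^2\le C\xi^{2/3}\norm{Z'}_x^2.
\end{equation}

Differentiate $E(g_\tau;U+\tau Z')=E(g;\Phi_{-\tau}^*(U+\tau Z'))$ twice. Since
$U$ is critical,
\[
 Q(Z)=Q(Z')+2\,\partial_\tau\delta E(g_\tau;U)Z'+\partial_\tau^2E(g_\tau;U).
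\]
All $\tau$-derivatives are taken at $0$. They only insert weights of size
$N^C\norm s$ or $N^C\norm s^2$ into the integrands. By
Lemma~\ref{lem:approx}(3), we may therefore replace $U$ by $U_x$. Writing
$\Lambda=\partial_\tau\delta E(g_\tau;U_x)$, we get
\begin{equation}\label{eq:pullback}
 Q(Z)=\widehat Q_x(Z')+2\Lambda(Z')+\partial_\tau^2E(g_\tau;U_x)
 +O(\xi^{1/4})\bigl(\norm{Z'}_x^2+\norm s^2\bigr).
\end{equation}

\smallskip\noindent\emph{Step 3: reduction to the London energy.}
Let $H$ be the $\tau$-derivative of $g_\tau^{-1}dV_{g_\tau}$, viewed as a
symmetric endomorphism. For a one-form $\Theta$, put
\[
 \ff_\Theta=-\kap\curl(H\curl\cG\Theta)-H(\Theta-\cG\Theta).
\]
Expanding $\cL(g_\tau;\Theta,\cG\Theta+\tau a)$ to second order and minimizing
over $a$ gives
\begin{equation}\label{eq:london}
 \cH(\Theta):=\partial_\tau^2\min_A\cL(g_\tau;\Theta,A)
 =\partial_\tau^2\cL(g_\tau;\Theta,\cG\Theta)-\ip{\ff_\Theta}{\cG\ff_\Theta}.
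\end{equation}
Take $\Theta=\sum\Theta_i$ and write $\ff=\ff_\Theta$.

By~\eqref{eq:metric}, near $\gamma_i$ only the mixed $(t,y)$ components of $H$
fail to vanish at $y=0$. The singular factors in~\eqref{eq:local} do not depend
on $t$. Hence
\[
 \abs{D^*(HDu_x)}+\abs{d^*(H\hat\jmath)}\le N^C\norm s/(\xi+r),
\]
and both quantities have $L^2$ norm at most $N^C\norm s$. The potential does not
contribute to $\Lambda$, since $\Phi_\tau$ preserves volume on its support.
Using $\norm{w'}_2\le\xi\norm{Z'}_x$ and
$\hat\jmath-\ip{Du_x}{\ii u_x}=(1-\rho^2)v$, we obtain
\[
 \Lambda(Z')=\ip\ff{a'}+O(N^C\xi)\norm s\norm{Z'}_x.
\]

Put $a_X=-\cG\ff$ and $Z_X=(a_X,0)$. Since $\cG=Y+\kap dYd^*$,
\[
 \norm{a_X}_{H^1}\le C\bigl(\norm\ff_{H^{-1}}+\norm{d^*\ff}_2\bigr)
 \le N^C\norm s.
\]
The functions $1-\abs{u_x}^2$ and $\xi\abs{Du_x}$ have $L^3$ norm at most
$N^C\xi^{2/3}$. So~\eqref{eq:Qhat} and the embedding $H^1\subset L^6$ give, for
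every variation $(a',w')$,
\[
 \widehat Q_x\bigl(Z_X,(a',w')\bigr)
 =-\ip\ff{a'}+O(N^C\xi^{2/3})\norm s\norm{(a',w')}_x.
\]
Finally, \eqref{eq:core} and~\eqref{eq:metric} show that
\[
 \partial_\tau^2E(g_\tau;U_x)
 =\partial_\tau^2\cL(g_\tau;\Theta,A_x)+O(\ell^2)\norm s^2.
\]
Substitute these estimates into~\eqref{eq:pullback} and complete the square:
\[
 Q(Z)\ge\widehat Q_x(Z'-Z_X)+\cH(\Theta)-C\ell^2\norm s^2
 -C\xi^{1/4}\norm{Z'}_x^2.
\]
The section component of $Z'-Z_X$ is $w'$, and
$\norm{Z'}_x\le\norm{Z'-Z_X}_x+N^C\norm s$. Lemma~\ref{lem:coercive}
and~\eqref{eq:moment} therefore give
\begin{equation}\label{eq:reduced}
 Q(Z)\ge\cH(\Theta)-C\ell^2\norm s^2.
\end{equation}

\smallskip\noindent\emph{Step 4: reduction to the filaments.}
By diffeomorphism invariance, $\cH(\Theta)$ is the second derivative of
$\frac\kap2\ip{\omega_\tau}{Y\omega_\tau}$, where $\omega_\tau$ is the transport
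of $\sum\omega_i$ by $\Phi_\tau$. The curve $\Phi_\tau(\gamma_i)$ agrees with
$\gamma_i^\tau$ to second order in $\tau$. Since the supports of the $\omega_i$
are $1/(2N)$ apart, the terms with $i\ne k$ sum to
\[
 \partial_\tau^2\sum_{i<k}I(\gamma_i^\tau,\gamma_k^\tau)
 +O(N^C\sqrt\xi)\norm s^2.
\]

The remaining terms are the $\cH(\Theta_i)$. Each depends only on $X$ near
$\gamma_i$. To compute it by~\eqref{eq:london}, we may therefore replace $X$ by
$s_i(t)\cdot\partial_y$, cut off at a radius independent of $\lambda$. The form
$A_i$ is Hopf invariant and bounded in $L^\infty\cap H^1$. So~\eqref{eq:metric}
gives
\begin{align*}
 \partial_\tau^2\cL(g_\tau;\Theta_i,A_i)
 &=\int_{r_i\le1/4}\rho^4\bigl[(s_i'\cdot\nabla_y\vartheta_i)^2
   -(s_i\cdot\nabla_y\vartheta_i)^2\bigr]+O(\ell^2)\norm{s_i}^2\\
 &=\pi T\int_{\gamma_i}\bigl(\abs{s_i'}^2-\abs{s_i}^2\bigr)+O(\ell^2)\norm{s_i}^2.
\end{align*}
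The main term is $\pi T$ times the second variation of length.

We also have $0\le\cG\le1$ and $\kap\curl\cG\curl\le1$. Hence all terms of
$\ff_{\Theta_i}$ contribute $O(\ell^2)\norm{s_i}^2$ to
$\ip{\ff_{\Theta_i}}{\cG\ff_{\Theta_i}}$, except for
$\rho^2(s_i'\cdot\nabla_y\vartheta_i)\,dt$. The part of this form in
$\{r_i\ge N^{-4}\}$ has squared $L^2$ norm at most
$C\ell^2\log N\norm{s_i}^2$.

Let $\mathfrak g$ be its part in $\{r_i<N^{-4}\}$. Then $d^*\mathfrak g$ involves
only a $t$-derivative. Both $\mathfrak g$ and $d^*\mathfrak g$ have norm at most
$CN^{-2}\ell^2\norm{s_i}\le C\ell\norm{s_i}$ in
$L^2_tL^{4/3}_y\subset H^{-1}$. It follows that
$\ip{\mathfrak g}{\cG\mathfrak g}\le C\ell^2\norm{s_i}^2$. Altogether,
\[
 \cH(\Theta)\ge4N^2\cQ(s)-C\ell^2\log N\,\norm s^2.
\]
By~\eqref{eq:reduced} and Proposition~\ref{prop:filaments},
\[
 Q(Z)\ge\Bigl(\frac{4\pi\kap}9N-C\log N\Bigr)\ell^2\norm s^2\ge0
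\]
for large $\lambda$.
\end{proof}

\appendix
\section{The planar vortex}

We use two known properties of $u_*$ as a solution of the Ginzburg--Landau
equation without magnetic field. Its second variation is nonnegative on
compactly supported variations \cite{Mironescu,DFK}. Every bounded solution of
the linearized equation is a real linear combination of $\ii u_*$,
$\partial_1u_*$ and $\partial_2u_*$ \cite[Chapter~3]{PR}. For
$(a,w)\in H^1(\R^2)$, put $m(w)=\int\ip{u_*}w\psi\,y\,dy$ and
\begin{align*}
 q_k(a,w)=\int{}&k\abs{da}^2+\abs{\nabla a}^2+\abs{u_*}^2\abs a^2+\abs{\nabla w}^2\\
 &+\tfrac12(3\abs{u_*}^2-1)\abs w^2+4\ip{\ii\partial_au_*}w.
\end{align*}

\begin{lemma}\label{lem:planar}
There are $k,c>0$ such that
$q_k(a,w)+k\abs{m(w)}^2\ge c\norm{(a,w)}_{H^1}^2$.
\end{lemma}

\begin{proof}
Otherwise there are unit vectors of $H^1$ on which $q_k+k\abs m^2\le o(1)$, with
$k\to\infty$. The form $q_0$ differs from the squared $H^1$ norm by a weakly
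continuous form. So a weak limit $(a,w)$ is nonzero and satisfies $da=0$,
$m(w)=0$ and $q_0(a,w)\le0$.

Write $a=d\chi$. Let $Q_*$ be~\eqref{eq:Q} at the pair $(0,u_*)$, with $\xi=1$.
By~\eqref{eq:Qhat},
\[
 q_0(a,w)=Q_*(a,w)+\norm{d^*a+\ip{\ii u_*}w}_2^2.
\]
For compactly supported $\chi',w'$, gauge invariance gives
$Q_*(d\chi',w')=Q_*(0,w'-\ii\chi'u_*)\ge0$. By density, $Q_*\ge0$ whenever the
first argument is a closed $L^2$ form and the second is in $H^1$. Thus
$Q_*(a,w)=0$ and $d^*a+\ip{\ii u_*}w=0$. In particular, $v=w-\ii\chi u_*$ solves
the linearized equation and is smooth.

The linearized equation decouples into the angular frequencies $\pm n$ of
$e^{-\ii\vartheta}v$, and we claim that each component is bounded. The
components of $w$ are bounded at infinity because $w\in H^1$. The nonradial
components of $\chi$ are bounded at infinity because $d\chi\in L^2$. In the
radial component, the imaginary part is a regular solution of the linear
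equation satisfied by $f$, so it is a multiple of $f$. This proves the claim.

Hence $v$ is a combination of $\ii u_*$, $\partial_1u_*$ and $\partial_2u_*$.
Since $m(v)=m(w)=0$, it is a multiple of $\ii u_*$. After adding a constant to
$\chi$, we have $w=\ii\chi u_*$. Then $\chi\in H^1$ and
$\Delta\chi+\abs{u_*}^2\chi=0$. So $\chi=0$, which contradicts $(a,w)\ne0$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Badran}
M.~Badran, \emph{Stable solutions in the abelian Higgs model},
arXiv:2609.11647 (2026).

\bibitem{BGH}
M.~Badran, M.~A.~M.~Guaraco, and A.~Halavati,
\emph{Integral curvature estimates and geodesic limits for stable abelian Higgs
fields}, arXiv:2609.21893 (2026).

\bibitem{Bradlow}
S.~B.~Bradlow, \emph{Vortices in holomorphic line bundles over closed K\"ahler
manifolds}, Comm. Math. Phys. \textbf{135} (1990), 1--17.

\bibitem{Cheng20}
D.~R.~Cheng, \emph{Instability of solutions to the Ginzburg--Landau equation on
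$\mathbb S^n$ and $\mathbb{CP}^n$}, J. Funct. Anal. \textbf{279} (2020), 108669.

\bibitem{Cheng21}
D.~R.~Cheng, \emph{Stable solutions to the abelian Yang--Mills--Higgs equations
on $\mathbb S^2$ and $\mathbb T^2$}, J. Geom. Anal. \textbf{31} (2021),
9551--9572.

\bibitem{DPMR}
J.~D\'avila, M.~del Pino, M.~Medina, and R.~Rodiac,
\emph{Interacting helical vortex filaments in the 3-dimensional
Ginzburg--Landau equation}, arXiv:1901.02807 (2019).

\bibitem{DFK}
M.~del Pino, P.~Felmer, and M.~Kowalczyk, \emph{Minimality and nondegeneracy of
degree-one Ginzburg--Landau vortex as a Hardy's type inequality},
Int. Math. Res. Not. (2004), no.~30, 1511--1527.

\bibitem{HJW}
X.~Han, X.~Jin, and Y.~Wen, \emph{Stability and energy identity for
Yang--Mills--Higgs pairs}, J. Math. Phys. \textbf{64} (2023), 021511.

\bibitem{HW}
R.~Howard and S.~W.~Wei, \emph{Nonexistence of stable harmonic maps to and from
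certain homogeneous spaces and submanifolds of Euclidean space},
Trans. Amer. Math. Soc. \textbf{294} (1986), 319--331.

\bibitem{JS}
S.~Jimbo and P.~Sternberg, \emph{Nonexistence of permanent currents in convex
planar samples}, SIAM J. Math. Anal. \textbf{33} (2002), 1379--1392.

\bibitem{Jin}
X.~Jin, \emph{Stable abelian Yang--Mills--Higgs fields on the round
three-sphere}, arXiv:2609.24045 (2026).

\bibitem{Kamien}
R.~D.~Kamien, \emph{Force-free configurations of vortices in high-temperature
superconductors near the melting transition}, Phys. Rev. B \textbf{58} (1998),
8218.

\bibitem{LS}
H.~B.~Lawson, Jr. and J.~Simons, \emph{On stable currents and their application
to global problems in real and complex geometry}, Ann. of Math. (2) \textbf{98}
(1973), 427--450.

\bibitem{MM}
M.~J.~Micallef and J.~D.~Moore, \emph{Minimal two-spheres and the topology of
manifolds with positive curvature on totally isotropic two-planes},
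Ann. of Math. (2) \textbf{127} (1988), 199--227.

\bibitem{Mironescu}
P.~Mironescu, \emph{On the stability of radial solutions of the
Ginzburg--Landau equation}, J. Funct. Anal. \textbf{130} (1995), 334--344.

\bibitem{PR}
F.~Pacard and T.~Rivi\`ere, \emph{Linear and Nonlinear Aspects of Vortices: The
Ginzburg--Landau Model}, Birkh\"auser, Boston, 2000.

\bibitem{PS}
A.~Pigati and D.~Stern, \emph{Minimal submanifolds from the abelian Higgs
model}, Invent. Math. \textbf{223} (2021), 1027--1095.

\bibitem{Takahashi}
T.~Takahashi, \emph{Minimal immersions of Riemannian manifolds},
J. Math. Soc. Japan \textbf{18} (1966), 380--385.

\bibitem{Ward}
R.~S.~Ward, \emph{Hopf solitons on $S^3$ and $\mathbb R^3$},
Nonlinearity \textbf{12} (1999), 241--246.

\bibitem{Woltjer}
L.~Woltjer, \emph{A theorem on force-free magnetic fields},
Proc. Natl. Acad. Sci. USA \textbf{44} (1958), 489--491.

\end{thebibliography}
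\end{document}
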